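\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rk}{rank}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}

\title[Nef bundles on a quadric threefold: a short proof]
{A short proof of the classification of nef vector bundles
on a quadric threefold with first Chern class two}
\author{Claude}
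\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J60; Secondary 14F17, 14F08}
\keywords{nef vector bundles, quadric threefold, vanishing theorems, universal extensions}

\begin{document}

\begin{abstract}
We give a short proof of Ohno's classification of nef vector bundles with
determinant $\cO(2)$ on a smooth quadric threefold in characteristic zero.
A universal extension and a vanishing theorem reduce the problem to bundles
whose dual has no cohomology. The proof uses neither the classification on the
quadric surface nor that of globally generated bundles.
\end{abstract}

\maketitle

\section{Introduction}

Nef vector bundles with first Chern class at most one on a smooth quadric of
dimension at least three were determined by Peternell, Szurek and
Wi\'sniewski \cite{PSW}. Ohno settled the next case, first Chern class two, in
three papers, which treat the quadric surface \cite{OhnoQ2}, the quadric
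threefold \cite{OhnoQ3}, and the quadrics of higher dimension \cite{OhnoQn}.

The purpose of this paper is to give a short proof of the result for the
threefold, \cite[Theorem~1.1]{OhnoQ3}, which we now recall.

\begin{thm}[Ohno]\label{main}
Let $K$ be an algebraically closed field of characteristic zero, let $\QQ^3$ be
a smooth quadric threefold over $K$, and let $\cS$ be its spinor bundle. Every
nef vector bundle $\cE$ of rank $r$ on $\QQ^3$ with $\det\cE\cong\cO(2)$ has one
of the following descriptions, in which all sequences are exact:
\begin{enumerate}
\item $\cE\cong\cO(2)\oplus\cO^{\oplus r-1}$;
\item $\cE\cong\cO(1)^{\oplus2}\oplus\cO^{\oplus r-2}$;
\item $\cE\cong\cO(1)\oplus\cS\oplus\cO^{\oplus r-3}$;
\item $0\to\cO(-1)\to\cO(1)\oplus\cO^{\oplus r}\to\cE\to0$;
\item $0\to\cO^{\oplus a}\to\cS^{\oplus2}\oplus\cO^{\oplus r-4+a}\to\cE\to0$,
with $a\in\{0,1\}$ and with $\cO^{\oplus a}$ mapped into the summand
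$\cS^{\oplus2}$;
\item $0\to\cS(-1)\oplus\cO(-1)\to\cO^{\oplus r+3}\to\cE\to0$;
\item $0\to\cO(-1)^{\oplus2}\to\cO^{\oplus r+2}\to\cE\to0$;
\item $0\to\cO(-2)\to\cO^{\oplus r+1}\to\cE\to0$;
\item $0\to\cO(-2)\to\cO(-1)^{\oplus4}\to\cO^{\oplus r+3}\to\cE\to0$.
\end{enumerate}
\end{thm}

It follows that $\cE$ is globally generated. The globally generated bundles
with this determinant had been classified earlier by Ballico, Huh and Malaspina
\cite{BHM14,BHM16}.

The proof in \cite{OhnoQ3} starts from the list in \cite{OhnoQ2} of thirteen
possibilities for the restriction of $\cE$ to a smooth hyperplane section. It
goes through this list with the help of a spectral sequence and a detailed
study of the morphisms $T_{\PP^4}(-2)|_{\QQ^3}\to\cS^{\vee\oplus a}$. We need
neither the list nor the study of these morphisms.

Our strategy is to change the bundle before classifying it. Call $\cE$
\emph{reduced} if $H^0(\cE^\vee)=H^1(\cE^\vee)=0$. Up to a trivial summand,
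every bundle in Theorem~\ref{main} is the quotient of a reduced one by a trivial
subbundle. Theorem~\ref{main} is therefore a quick consequence of the next
statement, in which $\cT=T_{\PP^4}(-1)|_{\QQ^3}$.

\begin{thm}\label{reduced}
A reduced nef vector bundle $\cE$ on $\QQ^3$ with $\det\cE\cong\cO(2)$ is one of
the following:
\begin{enumerate}
\item[(i)] $\cO(2)$;
\item[(ii)] $\cO(1)^{\oplus x}\oplus\cS^{\oplus y}\oplus\cT^{\oplus z}$ with
$x+y+z=2$;
\item[(iii)] the kernel of a surjection $\cO(1)^{\oplus4}\to\cO(2)$;
\item[(iv)] the cokernel of an injection $\cO(-2)\to\cO^{\oplus14}$.
\end{enumerate}
\end{thm}

The reduction is useful because nefness gives $H^2(\cE^\vee)=H^3(\cE^\vee)=0$.
Hence the dual of a reduced bundle has no cohomology at all. Its rank is then
determined by its Chern classes, and one column of the Beilinson-type spectral
sequence disappears. Except for two values of the Chern classes, the standard
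inequalities for nef bundles force this spectral sequence to degenerate, and we
obtain (ii). This accounts for Cases (2)--(7) of Theorem~\ref{main} at once,
without computing any differential. The two exceptions are handled by counting
sections.

Several ingredients come from earlier work. For globally generated bundles on
$\PP^n$, the reduction to $H^0(\cE^\vee)=H^1(\cE^\vee)=0$ is due to Sierra and
Ugaglia \cite{SU}, and we follow its formulation by Anghel, Coand\u a and
Manolache \cite[\S1]{ACM}. Extensions by trivial bundles are used on $\QQ^3$ in
\cite{BHM16}. The vanishing of $H^2(\cE^\vee)$ is of Le Potier--Sommese type
(see \cite[\S7.3]{Laz}). From \cite{Ohno22,OhnoQ3} we take the use of the
Kodaira and Kawamata--Viehweg theorems together with Riemann--Roch and Chern
class inequalities, and the exclusion of cases by negative quotients on curves.
Our spectral sequence is built, up to a twist, from the same exceptional bundles
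as the one in \cite{OhnoQ3}. No result of these papers is assumed below: apart
from textbook material, we use only the facts quoted in Section~\ref{prelim}.

The paper is arranged in the following way. Sections~\ref{prelim} and~\ref{HRR}
collect standard facts and formulas. Section~\ref{key} contains the vanishing
statements, the reduction, and a lemma on evaluation maps. In
Section~\ref{setup} we divide the proof of Theorem~\ref{reduced} into three
cases, which occupy Sections~\ref{caseA}--\ref{caseC}. In Section~\ref{final} we
deduce Theorem~\ref{main}.

\subsection{Notation and conventions}
All varieties are defined over $K$. Results quoted over $\mathbb{C}$ hold over
$K$ by the Lefschetz principle.
\begin{itemize}
\item $h$ is the hyperplane class of $\QQ^3$. Zero-cycles are identified with
their degrees, so that $h^3=2$.
\item $\QQ^2$ is a smooth hyperplane section of $\QQ^3$.
\item $\cS$ is normalized by $\det\cS\cong\cO(1)$, as in \cite{OhnoQ3}.
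\item $\cE$ is always a nef bundle of rank $r$ on $\QQ^3$ with
$\det\cE\cong\cO(2)$, and $c_i=c_i(\cE)$.
\item $\pi\colon\PP(\cE)\to\QQ^3$ is the bundle of one-dimensional quotients of
$\cE$, and $\xi$ is its tautological class.
\item A sheaf is \emph{acyclic} if all its cohomology groups, including $H^0$,
vanish.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Nef bundles and vanishing theorems}
Locally free quotients, extensions, exterior powers and pull-backs of nef
bundles are nef \cite[\S6.2]{Laz}. Schur polynomials in the Chern classes of a
nef bundle are non-negative \cite[Theorem~2.5]{DPS}. For a nef bundle $\cF$ on
$\QQ^3$ this gives $c_1(\cF)h^2\ge0$ and
\begin{equation}\label{schur}
0\le c_2(\cF)h\le c_1(\cF)^2h,\qquad 0\le c_3(\cF)\le c_1(\cF)c_2(\cF).
\end{equation}
We also use two elementary observations.
\begin{enumerate}
\item[(N1)] If $\cF$ is nef, then every non-zero morphism $\cF\to\cO$ is
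surjective, and consequently $\Hom(\cF,\cO(-1))=0$. Otherwise, take an
irreducible curve that meets the zero locus but is not contained in it. On its
normalization, $\cF$ would have a quotient line bundle of negative degree.
\item[(N2)] If a vector bundle $\cW$ has a subsheaf $\cW'$ of rank $k\geq1$ with
$c_1(\cW')=eh$, then there is a non-zero morphism
$\cO(e)\cong(\bigwedge^k\cW')^{\vee\vee}\to\bigwedge^k\cW$. For $\cW=\cE$ this
forces $e\le2$, since on every line the summands of $\bigwedge^k\cE$ have degree
at most two.
\end{enumerate}

Let $\cL$ be a line bundle on a smooth projective variety $X$. If $\cL$ is nef
and big, then $H^q(\omega_X\otimes\cL)=0$ for $q>0$ (Kawamata--Viehweg). If
$\cL$ is ample, then $H^q(\Omega_X^p\otimes\cL^{-1})=0$ for $p+q<\dim X$
(Akizuki--Nakano). See \cite[\S\S4.2, 4.3]{Laz}.

\subsection{The spinor bundle and a spectral sequence}
The bundle $\cS$ has rank two, $c_2(\cS)h=1$ and $\cS^\vee\cong\cS(-1)$. There
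are exact sequences
\begin{gather}
0\to\cS(-1)\to\cO^{\oplus4}\to\cS\to0,\label{spinor}\\
0\to\cO(-1)\to H^0(\cO(1))^\vee\otimes\cO\to\cT\to0,\label{euler}
\end{gather}
and the bundles
\begin{equation}\label{acyclic}
\cO(-1),\quad\cO(-2),\quad\cS(-1),\quad\cS(-2),\quad\cS(-3)
\end{equation}
are acyclic. For the statements about $\cS$, see \cite{Ott}. By Kapranov's
theorem \cite[Theorem~4.10]{Kap}, $(\cO,\cS,\cO(1),\cO(2))$ is a full
exceptional collection in $D^b(\QQ^3)$. We need the following standard
consequence. Put
\begin{align*}
(F_0,F_1,F_2,F_3)&=(\cO(1),\cS,\cT,\cO),\\
(G_0,G_1,G_2,G_3)&=(\cO(1),\cS(1),\cO(2),\cO(3)).
\end{align*}

\begin{lemma}\label{spectral}
For every coherent sheaf $\cF$ on $\QQ^3$ there is a spectral sequence with
\[
E_1^{-i,q}=\Ext^q(G_i,\cF)\otimes F_i\qquad(0\le i\le3)
\]
that converges to $\cF$ in total degree zero and to $0$ in all other degrees.
\end{lemma}

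\begin{proof}
We first check that $\RHom(G_i,F_j)$ is $K[-i]$ for $i=j$ and zero otherwise.
For $j=0,3$ this follows from \eqref{acyclic} and $\omega_{\QQ^3}\cong\cO(-3)$.
For $j=1$ we also need $\RHom(\cS,\cS(-1))\cong K[-1]$, which follows from
\eqref{spinor} because $\cS$ is exceptional. For $j=2$ we use \eqref{euler} and
\eqref{acyclic}, noting that the map
$H^3(\cO(-4))\to H^0(\cO(1))^\vee\otimes H^3(\cO(-3))$ is bijective by Serre
duality.

Tensoring the last member of Kapranov's collection with $\omega_{\QQ^3}$ and
moving it to the front gives the full exceptional collection
$(\cO(-1),\cO,\cS,\cO(1))$. By \eqref{euler}, mutation of the first pair turns
it into $(F_3,F_2,F_1,F_0)$. Hence there are morphisms
$0=X_{-1}\to X_0\to\dots\to X_3=\cF$ in $D^b(\QQ^3)$ such that the cone of
$X_{i-1}\to X_i$ is $V_i\otimes F_i$ for a graded vector space $V_i$. Applying
$\RHom(G_i,-)$ gives $V_i\cong\RHom(G_i,\cF)[i]$. The cohomology sheaves of this
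tower yield the spectral sequence.
\end{proof}

\section{Riemann--Roch formulas}\label{HRR}

The Todd class of $\QQ^3$ is $1+\frac32h+\frac{13}{12}h^2+\frac12h^3$. Since
$c_1=2h$, the Hirzebruch--Riemann--Roch theorem gives
\begin{align}
\chi(\cE(-1))&=5+\tfrac12(c_3-3c_2h),\label{RR1}\\
\chi(\cE(-2))&=1+\tfrac12(c_3-c_2h),\label{RR2}\\
\chi(\cE(-3))&=1+\tfrac12(c_3+c_2h)-r.\label{RR3}
\end{align}
As $\xi$ is nef, we also have
\begin{align}
\xi^{r+2}&=c_1^3-2c_1c_2+c_3=16-4c_2h+c_3\ge0,\label{s3}\\
\xi^{r+1}\pi^*h&=(c_1^2-c_2)h=8-c_2h\ge0.\label{s2}
\end{align}

\section{Key lemmas}\label{key}

The canonical class of $\PP(\cE)$ is $-r\xi-\pi^*h$. Since $\xi$ is nef and
$\pi$-ample, $a\xi+b\pi^*h$ is ample whenever $a,b>0$.

\begin{lemma}\label{vanishing}
The bundle $\cE$ has the following properties.
\begin{enumerate}
\item $H^q(\cE)=0$ for $q>0$, and $H^3(\cE(-1))=H^3(\cE(-2))=0$.
\item If $\xi^{r+2}>0$, then $H^q(\cE(-1))=0$ for $q>0$.
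\item If $c_2h<8$, then $H^2(\cE(-1))=0$.
\item $H^0(\cE(-t))=H^1(\cE(-t))=0$ for $t\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Kawamata--Viehweg theorem on $\PP(\cE)$, applied to $(r+1)\xi+\pi^*h$ and to
$(r+1)\xi$, gives the first part of (1) and (2). The second part of (1) follows
from (N1) by Serre duality.

If $c_2h<8$, then $\xi$ is big on $\PP(\cE|_{\QQ^2})$ by \eqref{s2}. The
canonical class of this variety is $-r\xi$, so the same theorem gives
$H^1(\cE|_{\QQ^2})=0$. Together with $H^2(\cE)=0$, this proves (3).

Part (4) is clear for $\cE=\cO(2)$, so let $r\ge2$. The line bundle $\cL$ of
class $(r-1)\xi+(t-2)\pi^*h$ is ample, and $\cL^{-1}$ is acyclic on the fibres of
$\pi$. Thus $\cL^{-1}$ and $\pi^*\Omega_{\QQ^3}\otimes\cL^{-1}$ are acyclic.
Tensor the exact sequences
\begin{gather*}
0\to\pi^*\Omega_{\QQ^3}\to\Omega_{\PP(\cE)}\to\Omega_\pi\to0,\\
0\to\Omega_\pi\to\pi^*\cE\otimes\cO(-\xi)\to\cO\to0
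\end{gather*}
with $\cL^{-1}$. Since $R\pi_*\cO(-r\xi)\cong\cO(-2)[1-r]$, we obtain
\begin{align*}
H^q(\Omega_{\PP(\cE)}\otimes\cL^{-1})
&\cong H^q\bigl(\pi^*(\cE(2-t))\otimes\cO(-r\xi)\bigr)\\
&\cong H^{q-r+1}(\cE(-t)).
\end{align*}
As $\dim\PP(\cE)=r+2$, the first group vanishes for $q\le r$ by the
Akizuki--Nakano theorem.
\end{proof}

\begin{lemma}\label{reduction}
There are a decomposition $\cE\cong\cE_0\oplus\cO^{\oplus b}$ and an exact
sequence
\[
0\to\cO^{\oplus a}\to\widetilde{\cE}\to\cE_0\to0
\]
in which $\widetilde{\cE}$ is a reduced nef bundle with determinant $\cO(2)$.
\end{lemma}

\begin{proof}
A non-zero morphism $f\colon\cE\to\cO$ is surjective by (N1). Contraction with
$f$ maps $\bigwedge^2\cE$ onto $\Ker f$, so $\Ker f$ is a nef bundle with
determinant $\cO(2)$ (compare \cite[Proposition~1.2]{CP}). Then $H^1(\Ker f)=0$
by Lemma~\ref{vanishing}(1), and $f$ splits. By induction on the rank,
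$\cE\cong\cE_0\oplus\cO^{\oplus b}$ with $\Hom(\cE_0,\cO)=0$.

Let $\widetilde{\cE}$ be the extension of $\cE_0$ by $\cO^{\oplus a}$ defined by
a basis of $\Ext^1(\cE_0,\cO)$. It is nef, being an extension of nef bundles.
The connecting map $\Hom(\cO^{\oplus a},\cO)\to\Ext^1(\cE_0,\cO)$ is bijective
and $H^1(\cO)=0$. Hence $\widetilde{\cE}$ is reduced.
\end{proof}

The last lemma of this section is needed in Sections~\ref{caseB}
and~\ref{caseC}.

\begin{lemma}\label{evaluation}
Let $\cW$ be a vector bundle of rank $n$ on $\QQ^3$ with total Chern class
$(1-dh)^{-1}$, where $d\in\{1,2\}$. Then $\chi(\cW)=n+1$. If $n+1$ linearly
independent sections define a generically surjective morphism
$\varphi\colon\cO^{\oplus n+1}\to\cW$, then $\Ker\varphi\cong\cO(-e)$ with
$1\le e\le d$, and
\begin{equation}\label{hilb}
\chi((\Coker\varphi)(t))=\chi(\cO(t-e))-\chi(\cO(t-d))
\end{equation}
for all $t$. In particular, $\varphi$ is surjective if $e=d$.
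\end{lemma}

\begin{proof}
The bundle $\cW$ has the same rank and Chern classes as the virtual bundle
$(n+1)[\cO]-[\cO(-d)]$, and hence the same Hilbert polynomial. So
$\chi(\cW)=n+1$. The sheaf $\Ker\varphi$ is reflexive of rank one and has no
sections, so it is $\cO(-e)$ with $e\ge1$. This gives \eqref{hilb}. The torsion
sheaf $\Coker\varphi$ has first Chern class $(d-e)h$, so $e\le d$. If $e=d$, its
Hilbert polynomial is zero, and therefore it vanishes.
\end{proof}

\section{Set-up for the proof of Theorem~\ref{reduced}}\label{setup}

From here to the end of Section~\ref{caseC}, the bundle $\cE$ is reduced. By
Serre duality this means that $H^2(\cE(-3))=H^3(\cE(-3))=0$.
Lemma~\ref{vanishing}(4) and \eqref{RR3} now give
\begin{equation}\label{rank}
\cE(-3)\text{ is acyclic},\qquad r=1+\tfrac12(c_2h+c_3).
\end{equation}

Suppose that there is a non-zero morphism $\cO(2)\to\cE$. Its transpose gives a
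morphism $\bigwedge^{r-1}\cE\cong\cE^\vee(2)\to\cO$, which is surjective by
(N1). So $\cE/\cO(2)$ is a nef bundle with trivial determinant, and all its
Chern classes vanish by \eqref{schur}. Then $c_2=c_3=0$, and $r=1$ by
\eqref{rank}. This is Case (i) of Theorem~\ref{reduced}. From now on we assume
that
\begin{equation}\label{noO2}
H^0(\cE(-2))=0.
\end{equation}

\begin{lemma}\label{cases}
Either $H^q(\cE(-1))=0$ for all $q>0$, or else $H^0(\cE(-1))=0$ and $(c_2h,c_3)$
is $(4,0)$ or $(8,16)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{vanishing}(2) we may assume that $\xi^{r+2}=0$. Then
$H^0(\cE(-1))=0$. Indeed, otherwise $2\xi=(\xi+\pi^*h)+(\xi-\pi^*h)$ would be
the sum of an ample class and an effective class, and the nef class $\xi$ would
be big.

By \eqref{s3} we have $c_3=4c_2h-16$, so \eqref{schur} gives $4\le c_2h\le8$.
Formula \eqref{RR1} becomes $\chi(\cE(-1))=\frac12c_2h-3$, so $c_2h$ is even. It
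remains to consider $c_2h=6$. Here $\chi(\cE(-1))=0$, and $H^q(\cE(-1))=0$ for
$q=2,3$ by Lemma~\ref{vanishing}. Hence $H^1(\cE(-1))=0$ too.
\end{proof}

\section{The case where $\cE(-1)$ has no higher cohomology}\label{caseA}

Assume that $H^q(\cE(-1))=0$ for $q>0$. We show that the spectral sequence of
Lemma~\ref{spectral} for $\cE$ degenerates at $E_1$.

\subsection{The first page}
The column $p=-3$ is zero by \eqref{rank}. The column $p=-2$ is zero in the rows
$q=0,3$ by \eqref{noO2} and Lemma~\ref{vanishing}(1).

The column $p=-1$ is also zero in these two rows. First, $\Ext^3(\cS(1),\cE)$ is
dual to $\Hom(\cE,\cS(-2))$, which vanishes by (N1) because
$\cS(-2)\subset\cO(-1)^{\oplus4}$. Second, a non-zero morphism $\cS(1)\to\cE$
cannot be injective, by (N2), since $c_1(\cS(1))=3h$. It would therefore factor
through the saturation of its image, a line bundle $\cO(e)\subset\cE$. Then
$H^0(\cS(e-2))\ne0$, so $e\ge2$, contrary to \eqref{noO2}.

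Thus the first page has the form
\[
\begin{array}{c|ccccc}
q=2&\cT^{\oplus z}&\xrightarrow{\ \beta\ }&\cS^{\oplus v}&&0\\
q=1&\cT^{\oplus u}&\longrightarrow&\cS^{\oplus y}&&0\\
q=0&0&&0&&\cO(1)^{\oplus x}\\ \hline
&p=-2&&p=-1&&p=0
\end{array}
\]
with non-negative integers $x,y,z,u,v$. Here $x=\chi(\cE(-1))$ and
$z-u=\chi(\cE(-2))$. Solving \eqref{RR1} and \eqref{RR2}, we find
\[
c_2h=4-x+(z-u),\qquad c_3=2-x+3(z-u).
\]
The inequality $c_3\ge0$ gives $3(z-u)\ge-2$, and \eqref{s3} reads
$2+3x-(z-u)\ge0$. Hence
\begin{equation}\label{ineq1}
0\le z-u\le2+3x.
\end{equation}

\subsection{The vanishing of $u$ and $v$}
No later differential enters or leaves the row $q=2$. Since $\Coker\beta$ lies
in total degree one, $\beta$ is surjective. The vector bundle
$\cB=\Ker\beta=E_\infty^{-2,2}$ is a quotient of $\cE$, and so it is nef. Put
$d=z-v$. Then $c_1(\cB)=dh$, so $d\ge0$.

The additive invariant $(c_1^2-2c_2)h$ takes the value $-2$ on $\cT$ and $0$ on
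$\cS$. Therefore $c_2(\cB)h=d^2+z$. By \eqref{schur} this is at most $2d^2$.
Since $v\geq0$, we get
\begin{equation}\label{ineq2}
d\le z\le d^2.
\end{equation}

The vector bundle $\cC=\Ker(\cE\to\cB)$ has class $x[\cO(1)]+y[\cS]-u[\cT]$ in
the Grothendieck group, and $c_1(\cC)=(2-d)h$. So $x+y-u=2-d$, and
\begin{equation}\label{ineq3}
0\le\rk\cC=x+2y-4u=2(2-d)-x-2u.
\end{equation}
In particular $d\le2$.

If $d\le1$, then $z=d$ by \eqref{ineq2}. If $d=2$, then $x=u=0$ by
\eqref{ineq3}, so $z\le2$ by \eqref{ineq1}, and again $z=d$. This proves that
$v=0$.

Suppose that $u\ge1$. Then $d=z\ge1$ by \eqref{ineq1}, and \eqref{ineq3} forces
$d=1$ and $\rk\cC=0$. But then $\cC=0$, whereas $c_1(\cC)=h$. Hence $u=0$.

\subsection{The splitting}
All non-zero terms of the first page now lie in total degree zero. So $\cE$ has
a filtration $\cO(1)^{\oplus x}\subset\cC\subset\cE$ with
$\cC/\cO(1)^{\oplus x}\cong\cS^{\oplus y}$ and $\cE/\cC\cong\cT^{\oplus z}$,
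where $x+y+z=2$.

Let $\cF$ be $\cO(1)$ or $\cS$. By \eqref{acyclic}, $\cF$ is $0$-regular in the
sense of Castelnuovo and Mumford. Thus $H^1(\cF)=0$, and
$H^0(\cO(1))\otimes H^0(\cF)\to H^0(\cF(1))$ is surjective. By \eqref{euler}
this gives $\Ext^1(\cT,\cF)=0$. Also $\Ext^1(\cS,\cO(1))=H^1(\cS)=0$. The
filtration therefore splits, and we are in Case (ii) of Theorem~\ref{reduced}.

\section{The case where $(c_2h,c_3)=(4,0)$}\label{caseB}

Assume that $(c_2h,c_3)=(4,0)$ and $H^0(\cE(-1))=0$. Then $r=3$ by \eqref{rank}.
The total Chern class of $\cW=\cE^\vee(1)$ is
\[
(1+h)^3-2h(1+h)^2+2h^2(1+h)=1+h+h^2+h^3=(1-h)^{-1}.
\]
The group $H^2(\cW)$ is dual to $H^1(\cE(-4))$, which vanishes by
Lemma~\ref{vanishing}(4). So $h^0(\cW)\ge\chi(\cW)=4$ by Lemma~\ref{evaluation}.
Choose four linearly independent sections, and let
$\varphi\colon\cO^{\oplus4}\to\cW$ be the morphism they define.

Suppose that the image of $\varphi$ has rank $k\le2$, and let $\cO(e)$ be its
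determinant. The $k$-fold wedge products of our sections are sections of
$\cO(e)$, not all zero, so $e\ge0$. If $e=0$, they are constants, and Cramer's
rule expresses all four sections as $K$-linear combinations of $k$ of them.
Hence $e\ge1$, and $(\bigwedge^k\cW)(-1)$ has a non-zero section by (N2). But
this bundle is $\cE^\vee$ for $k=1$ and $\cE(-1)$ for $k=2$, and neither has a
non-zero section.

Thus $\varphi$ is generically surjective, and Lemma~\ref{evaluation} gives an
exact sequence $0\to\cO(-1)\to\cO^{\oplus4}\to\cW\to0$. Dualizing and twisting,
we obtain
\[
0\to\cE\to\cO(1)^{\oplus4}\to\cO(2)\to0,
\]
which is Case (iii) of Theorem~\ref{reduced}.

\section{The case where $(c_2h,c_3)=(8,16)$}\label{caseC}

Assume that $(c_2h,c_3)=(8,16)$ and $H^0(\cE(-1))=0$. Then $r=13$ by
\eqref{rank}, and the total Chern class of $\cE$ is $(1-2h)^{-1}$. By
Lemmas~\ref{vanishing}(1) and~\ref{evaluation} we have $h^0(\cE)=r+1$. Let
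$\varphi\colon\cO^{\oplus r+1}\to\cE$ be the evaluation morphism.

We first show that no non-zero section $s$ of $\cE$ vanishes on a line $L$.
Suppose that one does, and choose a smooth hyperplane section $\QQ^2\supset L$.
Since $H^0(\cE(-1))=0$, we have $s|_{\QQ^2}\ne0$. So the class $\xi-\pi^*L$ is
effective on $\PP(\cE|_{\QQ^2})$. On that variety, \eqref{s2} gives
\[
\xi^r(\xi-\pi^*L)=(8-c_2h)-\deg\cE|_L=-2,
\]
which contradicts the nefness of $\xi$.

Next we show that $\varphi$ is generically surjective. Let its image $\cE'$ have
rank $k$ and first Chern class $eh$. The torsion-free sheaf $\cE'$ is locally
free outside a closed subset of dimension at most one, and a general line $L$
avoids this subset. Then $\cE'|_L$ is a globally generated bundle of rank $k$
and degree $e$. The injection $H^0(\cE)\to H^0(\cE|_L)$ factors through
$H^0(\cE'|_L)$, so
\[
r+1\le h^0(\cE'|_L)=k+e.
\]
By (N2) we have $e\le2$. If $k<r$, then $k=r-1$ and $e=2$, and (N2) gives a
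non-zero section of $(\bigwedge^{r-1}\cE)(-2)\cong\cE^\vee$. This is impossible
because $\cE$ is reduced. Hence $k=r$.

By Lemma~\ref{evaluation}, $\Ker\varphi\cong\cO(-e)$ with $e\in\{1,2\}$. Suppose
that $e=1$, and put $\cF=\Coker\varphi$. This torsion sheaf has first Chern class
$h$. So, outside a closed subset of dimension at most one, it is a line bundle
on a hyperplane section $D$. Take a general $\QQ^2$. Then $\Gamma=D\cap\QQ^2$ is
a smooth conic, and \eqref{hilb} gives
\[
\chi(\cF|_{\QQ^2})=\chi(\cF)-\chi(\cF(-1))=0-1=-1.
\]
The quotient $\cL$ of $\cF|_\Gamma$ by its torsion is a line bundle on $\Gamma$,
and the surjection $\cF|_{\QQ^2}\to\cL$ has a kernel of finite length. Hence
$\chi(\cL)\le-1$, and $\cL$ is a quotient of $\cE|_\Gamma$ of negative degree.
This contradicts nefness.

So $e=2$, and $\varphi$ is surjective by Lemma~\ref{evaluation}. We have reached
Case (iv), and the proof of Theorem~\ref{reduced} is complete.\qed

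\section{Proof of Theorem~\ref{main}}\label{final}

Each of the nine descriptions is preserved when a trivial summand is added to
$\cE$. By Lemma~\ref{reduction} we may therefore assume that there is an exact
sequence
\[
0\to\cO^{\oplus a}\xrightarrow{\ \iota\ }\widetilde{\cE}\to\cE\to0
\]
with $\widetilde{\cE}$ as in Theorem~\ref{reduced}. The bundles $\cE$ and
$\widetilde{\cE}$ have the same Chern classes.

If $\widetilde{\cE}$ is $\cO(2)$, $\cO(1)^{\oplus2}$ or $\cO(1)\oplus\cS$, then
its top Chern class is non-zero. So $a=0$, and we obtain Cases (1), (2) and (3).
If $\widetilde{\cE}=\cS^{\oplus2}$, then $c_3=2$, so $r=4-a\ge3$. This gives
Case (5).

In the five remaining cases there is an exact sequence
\[
0\to\cA\to\cL\oplus\cO^{\oplus m}\to\widetilde{\cE}\to0
\]
with the terms shown below. The first three rows come from \eqref{spinor} and
\eqref{euler}. The last comes from the Koszul complex of the surjection
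$\cO(1)^{\oplus4}\to\cO(2)$.
\[
\begin{array}{c|c|c|c|c}
\widetilde{\cE}&\cA&\cL&m&\text{Case}\\ \hline
\cO(1)\oplus\cT&\cO(-1)&\cO(1)&5&(4)\\
\cS\oplus\cT&\cS(-1)\oplus\cO(-1)&0&9&(6)\\
\cT^{\oplus2}&\cO(-1)^{\oplus2}&0&10&(7)\\
\text{(iv)}&\cO(-2)&0&14&(8)\\
\text{(iii)}&\cO(-1)^{\oplus4}/\cO(-2)&0&6&(9)
\end{array}
\]
In every row $H^1(\cA)=0$. So $\iota$ lifts to a morphism
$j\colon\cO^{\oplus a}\to\cL\oplus\cO^{\oplus m}$, which is injective on every
fibre because $\iota$ is. The component $\cO^{\oplus a}\to\cO^{\oplus m}$ of $j$
is a constant matrix. This matrix is injective, since $\cL$ has no nowhere
vanishing section. Hence $\Coker j\cong\cL\oplus\cO^{\oplus m-a}$, and we obtain
an exact sequence
\[
0\to\cA\to\cL\oplus\cO^{\oplus m-a}\to\cE\to0.
\]
Comparing ranks, we see that $\cE$ belongs to the case of Theorem~\ref{main}
named in the last column.\qed

\end{document}
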